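# On the semidecidable properties of total computable functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rice–Shapiro theorem describes the properties of partial computable functions that can be semidecided from a program. Friedberg showed in 1958 that this description fails for total functions. We give a complete description for total functions, and also for real numbers. The semidecidable properties are the effective unions of sets defined by a chain of compressibility tests, whose required lengths are approximated from below. This description is optimal in two senses. The tests cannot be made independent of each other, and an oracle $Z$ enumerates a basis of the semidecidable properties if and only if $Z\oplus\emptyset'$ computes $\emptyset'''$. We also answer a question of Hoyrup and Rojas by separating Markov-computability from K-computability for functions defined on Cantor space.

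## 1 Introduction

A computable object can be given to a machine in two ways. In the ***Type-2 model*** the machine reads the object as an infinite stream, and the semidecidable properties are the effectively open ones. In the ***Markov model*** it receives a program for the object. For partial computable functions, the Rice–Shapiro theorem [Ric53, Sha56] shows that both models have the same semidecidable properties (see [KK17] for other spaces where this holds). For total functions, they have the same *decidable* properties [KLS57, Cei62]. However, Friedberg [Fri58] found a property of total functions that is semidecidable from programs and is not open.

Hoyrup and Rojas [HR14] explained his example. For semidecision, a program is worth exactly the object together with an upper bound on its Kolmogorov complexity. This identifies the information that a machine can use, but leaves the following question.

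> *Which properties of a total computable function can be semidecided from a program for it?*

The topology generated by these properties is the ***Ershov topology***. Hoyrup and Rojas described it on $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$ and asked for a description on Cantor space. Hoyrup [Hoy15, Hoy16] then solved the problem for computably enumerable (c.e.) classes of total functions, such as the primitive recursive functions given by primitive recursive programs. Table 1 summarizes these results.

| Objects | Basic semidecidable sets | Parameter |
|---|---|---|
| Partial functions (Rice–Shapiro) | cylinders | a finite function |
| $\overline{\mathbb N}$ (Hoyrup–Rojas) | singletons, Friedberg sets | a computable order ($\Pi^0_2$) |
| A c.e. class of total functions (Hoyrup) | cylinders intersected with anticomplex sets | a computable order ($\Pi^0_2$) |
| Total functions, reals (this paper) | the sets $C_g$ below | a pace ($\Pi^0_3$) |

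*Table 1: Descriptions of the Ershov topology, with the complexity of being a valid parameter.*

An anticomplex set consists of the sequences whose prefix of length $p(k)$ has complexity at most $k$, for all $k$ from some point on, where $p$ is computable. In a c.e. class every program is total, so a suitable $p(k)$ can be found by waiting for the first $k$ programs. General programs may stall forever, and then this length can only be approximated from below.

This suggests the following definition. A ***pace*** is a computable function $g(k,t)$ that, for each $k$, is nondecreasing and bounded in $t$. A string $\sigma$ is ***$(g,k)$-compressible*** if, for some $t$, one of the programs $0,\dots,k$ has printed $\sigma$ by time $t$ and $|\sigma|\ge g(k,t)$. Let $C_g(u,c)$ be the set of computable sequences $x$ having a chain of prefixes
$$u\sqsubseteq\sigma_c\sqsubseteq\sigma_{c+1}\sqsubseteq\cdots\sqsubseteq x$$
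in which each $\sigma_k$ is $(g,k)$-compressible.

**Theorem A.** *A property of total computable functions is semidecidable from programs if and only if, for some pace $g$, it is an effective union of sets $C_g(u,c)$.*

The pace is only a growth bound, since any larger pace gives the same union. The theorem extends to all computable Polish spaces, including the real line.

The sets $C_g(u,c)$ differ from anticomplex sets in two ways, and both differences are necessary. The first is that being a pace is a $\Pi^0_3$ condition, whereas the earlier parameters are $\Pi^0_2$ or simpler.

**Theorem B.** *An oracle $Z$ can enumerate semidecision procedures for a basis of the Ershov topology on total functions if and only if $\emptyset'''\le_T Z\oplus\emptyset'$. In particular, no $\Sigma^0_3$ family of procedures gives a basis.*

The second difference is that the prefixes $\sigma_k$ must form a chain.

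**Theorem C.** *The intersections of independent tests, where the $k$-th test is effectively open and accepts all functions of complexity at most $k$, do not form a basis of the Ershov topology.*

Stalling programs also allow us to settle the entry left open in Table 2 of [HR14]. Here $\mathcal O(\mathbb B)$ is the space of open subsets of Baire space.

**Theorem D.** *There is a Markov-computable function from Cantor space to $\mathcal O(\mathbb B)$ that is not K-computable.*

Our starting point is the main lemma of [HR14]. The level-by-level induction in Theorem A follows the plan of Hoyrup's proof for c.e. classes. To our knowledge, it was also Hoyrup [Hoy16] who observed, using running times, that anticomplex sets do not suffice for all total functions. The proof of Theorem B borrows from [HR14, Section 5.2] the use of a sequence of halting times whose complement is effectively open. Its statement is analogous to a result of Jockusch [Joc72] on listing indices of the computable sets.

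Section 2 fixes notation and recalls the results we need. Section 3 proves Theorem A, Section 4 proves Theorems B and C, and Section 5 proves Theorem D. Section 6 lists some open problems.

## 2 Background

### 2.1 Notations and basic definitions

Let $\mathbb B=\mathbb N^{\mathbb N}$. We write $\sqsubseteq$ for the prefix order and $[u]$ for the set of infinite extensions of a string $u$. We write $W_j$ for the $j$-th c.e. set and $W_j[t]$ for its finite part enumerated by stage $t$.

We fix an acceptable numbering of programs that print a finite or infinite sequence of numbers on a one-way tape. The output of program $e$ is $\varphi_e$, and $\varphi_e[t]$ is the string printed by time $t$. The program is ***total*** if $\varphi_e$ is infinite. For convenience we assume $\varphi_0=0^\omega$. Let
$$\mathcal R_k=\{\varphi_e: e\le k,\ e\text{ total}\},\qquad \mathcal R=\bigcup_k\mathcal R_k .$$

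As in [Hoy15], we measure complexity by indices rather than by program lengths, since a bound on either gives a bound on the other. Thus
$$K_t(\sigma)=\min\{e:\sigma\sqsubseteq\varphi_e[t]\},\qquad K(\sigma)=\min_t K_t(\sigma),$$
with $\min\emptyset=\infty$. The finite set $\{\sigma:K_t(\sigma)\le k\}$ can be computed from $k$ and $t$.

A set $A\subseteq\mathcal R$ is ***semidecidable*** if there is $j$ such that $e\in W_j\iff\varphi_e\in A$ for every total $e$. We then call $j$ a ***semidecider*** and write $A=S_j$. The same definitions apply to Cantor space, with programs that print bits.

We use the Recursion Theorem with parameters [Rog87] in the usual way: a construction may use the indices of the programs that it defines.

### 2.2 Certified strings

The following is Lemma 3.1 of [HR14], specialized to total functions. We include the short proof.

**Lemma 2.1** (Hoyrup–Rojas). *There is a decidable relation "$\sigma$ is $(j,k)$-certified", preserved by extending $\sigma$, such that for every semidecider $j$ and every $k$:*

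*(a) every $x\in S_j$ has a $(j,k)$-certified prefix;*

*(b) every $x\in\mathcal R_k$ with a $(j,k)$-certified prefix belongs to $S_j$.*

*Proof.* Using the Recursion Theorem, define a program $e(j,a,b)$ as follows. At each stage $t$ such that $e(j,a,b)\notin W_j[t]$, it extends its output to $\varphi_a[t]$. Once it has entered $W_j$, it waits until $b$ prints an extension of its current output, and copies $b$ from then on.

Declare $\sigma$ to be $(j,k)$-certified if there are $a,t\le|\sigma|$ such that $\varphi_a[t]\sqsubseteq\sigma$ and $e(j,a,b)\in W_j[t]$ for all $b\le k$.

(a) Let $x=\varphi_a\in S_j$. Each $e(j,a,b)$ enters $W_j$, as otherwise it would be a program for $x$ outside $W_j$. So all long enough prefixes of $x$ are certified.

(b) Let $x=\varphi_b$ with $b\le k$, and let $a,t$ witness that a prefix of $x$ is certified. The program $e(j,a,b)$ stops following $a$ with an output that is a prefix of $x$. Hence it computes $x$. It belongs to $W_j$, so $x\in S_j$. ∎

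The next fact is a case of [HR14, Proposition 4.1].

**Lemma 2.2.** *Every non-empty semidecidable set contains a sequence of the form $u0^\omega$.*

*Proof.* Let $x\in S_j$. By the Recursion Theorem there is a program $k$ that searches for a $(j,k)$-certified prefix $u$ of $x$ and then prints $u0^\omega$. The search succeeds by (a), and $u0^\omega\in S_j$ by (b). ∎

## 3 Main results

### 3.1 Paces

**Definition 3.1.** A ***pace*** is a computable function $g:\mathbb N^2\to\mathbb N$ that is nondecreasing in its second argument and satisfies $g(k,\infty):=\sup_t g(k,t)<\infty$ for every $k$.

In the terminology of [KNS97], $g(\cdot,\infty)$ is a limitwise monotonic function. It need not be bounded by any computable function.

**Definition 3.2.** A string $\sigma$ is ***$(g,k)$-compressible*** if there is $t$ such that
$$K_t(\sigma)\le k\quad\text{and}\quad g(k,t)\le|\sigma| .$$
For a string $u$ and $c\in\mathbb N$, the set $C_g(u,c)$ consists of the $x\in\mathcal R$ for which there are strings $u\sqsubseteq\sigma_c\sqsubseteq\sigma_{c+1}\sqsubseteq\cdots\sqsubseteq x$ such that $\sigma_k$ is $(g,k)$-compressible for every $k\ge c$.

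**Example 3.1.** Suppose that $g(k,t)=p(k)$ does not depend on $t$, where $p$ is nondecreasing and $p(c)\ge|u|$. One can then take $\sigma_k=x{\upharpoonright}p(k)$, so
$$C_g(u,c)=\{x\in\mathcal R\cap[u]:K(x{\upharpoonright}p(k))\le k\text{ for all }k\ge c\}.$$
These are the anticomplex sets, in the terminology of [FGSW13, Hoy15]. For a general pace, a string shorter than $g(k,\infty)$ counts only if it is printed early enough.

**Proposition 3.1.** *For every pace $g$, the set $C_g(u,c)$ is semidecidable, uniformly in $g,u,c$. It contains $\mathcal R_c\cap[u]$.*

*Proof.* Let $x=\varphi_e$ be total. For $k\ge e$, every prefix of $x$ of length at least $g(k,\infty)$ is $(g,k)$-compressible. So a chain that has been built for all levels $k<e$ can always be continued.

Hence $x\in C_g(u,c)$ if and only if $u\sqsubseteq x$ and there is a finite chain $u\sqsubseteq\sigma_c\sqsubseteq\cdots\sqsubseteq\sigma_{e-1}\sqsubseteq x$ with each $\sigma_k$ being $(g,k)$-compressible. This condition is c.e. For $e\le c$ it reduces to $u\sqsubseteq x$. ∎

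### 3.2 Characterization of the semidecidable sets

**Theorem 3.1.** *A set $A\subseteq\mathcal R$ is semidecidable if and only if there are a pace $g$ and a c.e. set $D$ such that*
$$A=\bigcup_{(u,c)\in D}C_g(u,c).\tag{1}$$
*Moreover, from a semidecider for $A$ one can compute a decidable set $D$ and a pace $g_0$ such that (1) holds for every pace $g\ge g_0$.*

*Proof.* A union as in (1) is semidecidable by Proposition 3.1. Conversely, let $A=S_j$, and write "$k$-certified" for "$(j,k)$-certified". Call $\sigma$ ***$k$-critical*** if $K(\sigma)\le k$ and $\sigma$ is $k$-certified but not $(k+1)$-certified.

*For each $k$ there are finitely many $k$-critical strings.* Each of them is a prefix of some $\varphi_e$ with $e\le k$. A non-total program contributes finitely many strings. Suppose that $e\le k$ is total and that $\varphi_e$ has a $k$-certified prefix. Then $\varphi_e\in A$ by Lemma 2.1(b). By Lemma 2.1(a), all its long enough prefixes are $(k+1)$-certified. So $e$ also contributes finitely many strings.

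Let $g_0(k,t)$ be the least number exceeding the length of every $k$-critical string $\sigma$ with $K_t(\sigma)\le k$. This function is computable and nondecreasing in $t$. It is bounded in $t$ by the previous paragraph, so it is a pace. Let
$$D=\{(u,c):u\text{ is }c\text{-certified}\},$$
and let $g\ge g_0$ be any pace.

If $x\in A$ has index $c$, then $x$ has a $c$-certified prefix $u$, and $x\in C_g(u,c)$ by Proposition 3.1.

For the other inclusion, observe that a $(g,k)$-compressible string $\sigma$ is never $k$-critical. Indeed, for some $t$ it satisfies both $K_t(\sigma)\le k$ and $|\sigma|\ge g_0(k,t)$. Therefore:

> a string that is $(g,k)$-compressible and $k$-certified is also $(k+1)$-certified.

Now let $(u,c)\in D$, and let $x\in C_g(u,c)$ be witnessed by $(\sigma_k)_{k\ge c}$. The string $\sigma_c$ extends $u$, so it is $c$-certified. If $\sigma_k$ is $k$-certified, then it is $(k+1)$-certified, and so is its extension $\sigma_{k+1}$. By induction, $x$ has a $k$-certified prefix for every $k\ge c$. Taking $k$ larger than an index of $x$, Lemma 2.1(b) gives $x\in A$. ∎

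**Corollary 3.1.** *The sets $C_g(u,c)$ form a basis of the Ershov topology on $\mathcal R$. The same holds on Cantor space, with binary strings and programs.*

The proofs above apply to Cantor space without change.

### 3.3 Effective topological spaces

Let $\mathcal X$ be a $T_0$ effective topological space with numbered basis $(B_i)$, and put $N_x=\{i:x\in B_i\}$. An ***index*** of $x$ is a number $e$ with $W_e=N_x$. The points having an index form the set $X_c$ of computable points, and semidecidability of subsets of $X_c$ is defined using these indices.

We assume that the set $I$ of all indices of points is $\Pi^0_2$, as in [HR14, Theorem 3.4]. This holds for every computable Polish space. Fix a computable function $\ell(e,t)$, nondecreasing in $t$, that is unbounded in $t$ exactly when $e\in I$. It replaces the length of the output of $e$ at time $t$.

**Definition 3.3.** A ***$(g,k)$-snapshot*** is a pair $(e,t)$ with $e\le k$ and $g(k,t)\le\ell(e,t)$. For a finite set $L$ and numbers $c,s$, let $C_g(L,c,s)$ be the set of $x\in X_c$ for which there are $(g,k)$-snapshots $(e_k,t_k)$, for $k\ge c$, such that
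$$s\le t_c\le t_{c+1}\le\cdots\qquad\text{and}\qquad L\subseteq W_{e_c}[t_c]\subseteq W_{e_{c+1}}[t_{c+1}]\subseteq\cdots\subseteq N_x .$$

**Theorem 3.2.** *A subset of $X_c$ is semidecidable if and only if, for some pace $g$, it is an effective union of sets $C_g(L,c,s)$.*

*Proof.* Let $e$ be an index of $x$. For each $k\ge e$, the pair $(e,t)$ is a $(g,k)$-snapshot for all large $t$. Also, $W_e[t]$ eventually includes any finite subset of $N_x$. As in Proposition 3.1, it follows that $x\in C_g(L,c,s)$ if and only if $L\subseteq N_x$ and a suitable finite chain exists for the levels $c\le k<e$. So these sets are uniformly semidecidable, and $C_g(L,c,s)$ contains every $x$ with $L\subseteq N_x$ that has an index at most $c$.

Conversely, let $A$ be semidecidable. By [HR14, Lemma 3.1], there are uniformly c.e. families $\mathcal F_k$ of finite sets such that:

- if $x\in A$, then $N_x$ includes a member of $\mathcal F_k$ for every $k$;
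- if $x$ has an index at most $k$ and $N_x$ includes a member of $\mathcal F_k$, then $x\in A$.

Say that $(L,s)$ is *$k$-certified* if $L$ includes a set enumerated in $\mathcal F_k$ by stage $s$. This is preserved by increasing $L$ and $s$. Say that $(e,s)$ is *$k$-critical* if $e\le k$ and $(W_e[s],s)$ is $k$-certified but not $(k+1)$-certified.

Let $g(k,t)$ be the least number exceeding $\ell(e,s)$ for all $k$-critical pairs $(e,s)$ with $s\le t$. If $e\in I$, the two properties above show that only finitely many pairs $(e,s)$ are $k$-critical. If $e\notin I$, then $\ell(e,\cdot)$ is bounded. Hence $g$ is a pace, and by construction no $(g,k)$-snapshot is $k$-critical.

We claim that $A$ is the union of the sets $C_g(L,c,s)$ such that $(L,s)$ is $c$-certified. A point of $A$ with index $c$ belongs to such a set, by the first property and the first paragraph. Conversely, let $x$ belong to such a set, with chain $(e_k,t_k)$. Since no snapshot in the chain is critical, induction shows that $(W_{e_k}[t_k],t_k)$ is $k$-certified for every $k\ge c$. The second property then gives $x\in A$. ∎

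## 4 Structure of the bases of the Ershov topology

We now show that Theorem 3.1 cannot be simplified. Both constructions in this section meet one requirement at a time, and the following lemma combines the results.

**Lemma 4.1.** *Let $\kappa$ be a partial function with decidable graph such that $\kappa(r)\ge r$ on its domain. Let $A_r$, for $r\in\operatorname{dom}\kappa$, be uniformly semidecidable sets with $\mathcal R_{\kappa(r)}\subseteq A_r$. Then $\bigcap_r A_r$ is semidecidable and contains $0^\omega$.*

*Proof.* A total $\varphi_e$ belongs to every $A_r$ with $\kappa(r)\ge e$. The remaining $r$ form a finite set that can be computed from $e$, and we check these. For $e=0$ there is nothing to check. ∎

### 4.1 Enumerating a basis

A set $P$ of semideciders is a ***basis*** if every semidecidable set is a union of sets $S_j$ with $j\in P$. It is a ***weak basis*** if every non-empty semidecidable set includes a non-empty $S_j$ with $j\in P$.

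**Theorem 4.1.** *For an oracle $Z$, the following are equivalent.*

1. *Some $Z$-c.e. set of semideciders is a weak basis.*
2. *Some $Z$-c.e. set of semideciders is a basis.*
3. *Some $Z$-c.e. set of semideciders contains one for every semidecidable set.*
4. *$\emptyset'''\le_T Z\oplus\emptyset'$.*

*Proof.* The implications $3\Rightarrow2\Rightarrow1$ are immediate.

$4\Rightarrow3$. The set of semideciders is $\Pi^0_3$, so some machine decides it with oracle $Z\oplus\emptyset'$. Using $Z$ alone, enumerate all accepting computations of this machine in which the answers about $Z$ and the positive answers about $\emptyset'$ are correct.

For such a computation on input $j$, let $N$ be the finite set of queries to $\emptyset'$ that were answered negatively. Output an index of the c.e. set that equals $W_j$ if $N\cap\emptyset'=\emptyset$, and equals $\mathbb N$ otherwise. This index is a semidecider in both cases. The correct computations provide one for each semidecidable set.

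$1\Rightarrow4$. Let $P$ be a $Z$-c.e. weak basis and let $Q$ be any $\Pi^0_3$ set. We show that $Q$ is c.e. in $Z\oplus\emptyset'$. Since finiteness is $\Sigma^0_2$-complete, there are uniformly c.e. sets $E_{q,m}$ such that
$$q\in Q\iff E_{q,m}\text{ is finite for every }m .$$

To each tuple $r=\langle j,u,q,m\rangle$, where $u$ is a string, we attach a procedure called a *trap*. It defines programs whose indices $p(r)$ and $p(r,a)$ are known in advance.

*Setting the trap.* Search for the least $n$ such that $u0^n$ is $(j,p(r))$-certified. If there is none, nothing else happens. Otherwise put $\kappa=\kappa(r)=r+n$. Program $p(r)$ then prints the sequence $T_r$ consisting of $u0^n$ followed by the stages at which new elements enter $E_{q,m}$, in increasing order. The sequence $T_r$ is infinite exactly when $E_{q,m}$ is infinite. In either case we can decide whether a given string is a prefix of $T_r$.

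*Springing the trap.* Let $k=\max\{p(r,a):a\le\kappa+1\}$. Search for the shortest $(j,k)$-certified prefix $\tau$ of $T_r$. If it is found, we say that the trap *springs*, and each program $p(r,a)$ prints $\tau a0^\omega$.

*The set $A_r$.* For each $e\le\kappa$, run program $e$ in parallel with this search until one of the following happens:

- $e$ has printed a string that is not a prefix of $T_r$;
- the trap has sprung and $e$ has printed a string longer than $\tau$.

Call that string $\rho_e$. Let $A_r$ be the set of $x\in\mathcal R$ that extend some $\rho_e$. These sets are uniformly semidecidable. The traps have three properties.

**(i)** *If the trap is set and $E_{q,m}$ is finite, then $\mathcal R_{\kappa(r)}\subseteq A_r$.* Indeed $T_r$ is finite, so $\rho_e$ gets defined for every total $e\le\kappa$.

**(ii)** *If $j$ is a semidecider and the trap springs, then $S_j\not\subseteq A_r$.* The $\kappa+2$ sequences $\tau a0^\omega$, for $a\le\kappa+1$, lie in $\mathcal R_k$ and have the $(j,k)$-certified prefix $\tau$. So they belong to $S_j$. No $\rho_e$ is a prefix of $\tau$, so each $\rho_e$ is a prefix of at most one of these sequences. There are at most $\kappa+1$ strings $\rho_e$, so one of the sequences lies outside $A_r$.

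**(iii)** *If $j$ is a semidecider, $u0^\omega\in S_j$ and $E_{q,m}$ is infinite, then the trap springs.* The trap is set by Lemma 2.1(a). The sequence $T_r$ is infinite, has index $p(r)$ and has a $(j,p(r))$-certified prefix. Hence $T_r\in S_j$ by Lemma 2.1(b), and $\tau$ exists by Lemma 2.1(a).

We claim that
$$q\in Q\iff \exists j\in P\ \exists u\ \big(u0^\omega\in S_j\text{ and for no }m\text{ does the trap }\langle j,u,q,m\rangle\text{ spring}\big).\tag{2}$$

If $q\notin Q$, then some $E_{q,m}$ is infinite, and the right-hand side fails by (iii).

Suppose that $q\in Q$. Let $A$ be the intersection of the sets $A_r$ over all traps that are set and have third component $q$. The graph of $\kappa$ is decidable, so $A$ is semidecidable and non-empty by (i) and Lemma 4.1. Choose $j\in P$ with $\emptyset\ne S_j\subseteq A$. By Lemma 2.2, choose $u$ with $u0^\omega\in S_j$. By (ii), no trap $\langle j,u,q,m\rangle$ springs. This proves (2).

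The condition in parentheses in (2) is the conjunction of a $\Sigma^0_1$ and a $\Pi^0_1$ condition. So every $\Pi^0_3$ set is c.e. in $Z\oplus\emptyset'$. Applying this to $\emptyset''$ and its complement gives $\emptyset''\le_T Z\oplus\emptyset'$, so $\emptyset'''$ is c.e. in $Z\oplus\emptyset'$. Applying it to the complement of $\emptyset'''$ completes the proof. ∎

The theorem transfers to other spaces.

**Proposition 4.1.** *Conditions 2, 3 and 4 of Theorem 4.1 remain equivalent on every computable Polish space $\mathcal X$ that admits a computable injection from Cantor space. This includes Cantor space and the real line.*

*Proof.* The set of semideciders is again $\Pi^0_3$, so $4\Rightarrow3\Rightarrow2$ is proved as before. It remains to turn a $Z$-c.e. basis on $\mathcal X$ into one on $\mathcal R$.

Take Kleene's infinite computable binary tree with no computable path, and list the minimal strings outside it as $w_0,w_1,\dots$. The map $x\mapsto w_{x(0)}w_{x(1)}\cdots$ is a bijection from $\mathcal R$ onto the computable binary sequences, computable in both directions. So it suffices to obtain a basis on Cantor space.

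Let $\iota:\{0,1\}^{\mathbb N}\to\mathcal X$ be a computable injection, with image $Y$. By effective compactness, $\mathcal X\setminus Y$ is effectively open and $\iota^{-1}$ is computable on $Y$. Let $A$ be a semidecidable subset of Cantor space. Then $\iota(A)\cup(X_c\setminus Y)$ is semidecidable: test $x\notin Y$ and $\iota^{-1}(x)\in A$ in parallel. The preimage of this set under $\iota$ is $A$. Hence the preimages of a basis on $\mathcal X$ form a basis on Cantor space. ∎

**Corollary 4.1.** *On Baire space, Cantor space and the real line, no $\Sigma^0_3$ set of semideciders is a basis.*

*Proof.* Take $Z=\emptyset''$. ∎

In particular, the paces in Corollary 3.1 cannot be restricted to any $\Sigma^0_3$ set of indices. Neither can one obtain all semidecidable subsets of Cantor space as preimages of a single one under total computable maps of Cantor space, since the indices of these maps form a $\Pi^0_2$ set.

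### 4.2 Independent tests

**Definition 4.1.** A set $S\subseteq\mathcal R$ is ***unordered*** if $S=\mathcal R\cap\bigcap_kV_k$, where the $V_k$ are uniformly effectively open and, for some $c$, we have $\mathcal R_k\subseteq V_k$ for all $k\ge c$.

Unordered sets are semidecidable, since on input $e$ only the levels $k<\max(c,e)$ need to be checked. Effectively open sets and anticomplex sets are unordered. So are the sets obtained from Definition 3.2 by dropping the requirement $\sigma_k\sqsubseteq\sigma_{k+1}$.

**Theorem 4.2.** *There is a non-empty semidecidable set that has no non-empty unordered subset.*

*Proof.* Let $r$ code a triple consisting of an index of a uniformly effectively open sequence $(V_k)$, a number $c$ and a string $u$. Say that $\sigma$ *lies in* $V_k$ if a cylinder including $[\sigma]$ is enumerated in $V_k$ by stage $|\sigma|$. This is decidable and preserved by extension. A sequence belongs to $V_k$ exactly when one of its prefixes lies in $V_k$.

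We build a finite or infinite chain $\sigma_0\sqsubseteq\sigma_1\sqsubseteq\cdots$ with union $T$. Program $p(r)$ prints $T$, and program $p(r,i,a)$ prints $\sigma_ia0^\omega$ once $\sigma_i$ is defined. These indices are known in advance.

*Start.* Let $k_*=\max(c,p(r))$. Search for the least $n$ such that $\sigma_0=u0^n$ lies in $V_k$ for all $k<k_*$. If there is none, nothing else happens. Otherwise put $\kappa=\kappa(r)=r+n$. Compute numbers $k_*\le k_0<k_1<\cdots$ such that $k_i\ge p(r,i,a)$ for all $a\le\kappa+i+2$. Then run the following two processes in parallel.

*Grants.* For each program $e$, put $i(e)=\max(0,e-\kappa)$. Once $\sigma_{i(e)}$ is defined, wait until $e$ has printed a string that extends $\sigma_{i(e)}$ and is not a prefix of the most recently defined $\sigma_i$. We then *grant* this string to $e$. Each program receives at most one grant.

*Round $i$.* Once $\sigma_i$ is defined, wait for an $n$ such that $\sigma_ia0^n$ lies in $V_k$ for all $a\le\kappa+i+2$ and all $k_i\le k<k_{i+1}$. Then choose $a\le\kappa+i+2$ such that $\sigma_ia$ is incompatible with every string granted so far, and put $\sigma_{i+1}=\sigma_ia0^n$.

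These rules maintain the invariant that no granted string is a prefix of any $\sigma_i$. The invariant makes the choice of $a$ possible. Up to the end of round $i$, only the programs $e\le\kappa+i$ can have received a grant, and each granted string is compatible with at most one $\sigma_ia$.

Let $A_r$ be the set of $x\in\mathcal R$ such that $x\notin[\sigma_0]$, or $x$ extends a granted string, or $x=T$.

*The sets $A_r$ are uniformly semidecidable and contain $\mathcal R_{\kappa(r)}$.* Let $x=\varphi_e$ be total. If $\sigma_{i(e)}$ is defined and is a prefix of $x$, then either $x=T$ or $e$ eventually receives a grant. In both cases $x\in A_r$. Conversely, if $x=T$ then $\sigma_{i(e)}$ is defined and is a prefix of $x$. So in the definition of $A_r$ we may replace "$x=T$" by the c.e. condition "$\sigma_{i(e)}$ is defined and is a prefix of $x$". For $e\le\kappa$ we have $i(e)=0$, so $x\in A_r$.

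By Lemma 4.1, the set $A=\bigcap_{r\in\operatorname{dom}\kappa}A_r$ is semidecidable and non-empty.

Now let $S$ be a non-empty unordered set, given by $(V_k)$ and $c$. By Lemma 2.2 it contains some $u0^\omega$. Let $r$ code these data. We show that $S\not\subseteq A_r$.

The start succeeds because $u0^\omega\in S$. Every round $i$ ends, because the sequences $\sigma_ia0^\omega$ with $a\le\kappa+i+2$ belong to $\mathcal R_{k_i}$, and hence to $V_k$ for all $k\ge k_i$. So $T$ is infinite. It has index $p(r)\le k_*$, and therefore belongs to $V_k$ for all $k\ge k_*$.

Fix $i$ so large that $\sigma_i$ lies in $V_k$ for all $k_*\le k<k_0$. By the start, $\sigma_i$ also lies in $V_k$ for $k<k_*$. By the earlier rounds, it lies in $V_k$ for $k_0\le k<k_i$. Thus the $\kappa+i+3$ sequences
$$\sigma_ia0^\omega,\qquad a\le\kappa+i+2,$$
belong to $V_k$ for every $k$, and so they belong to $S$.

All of them extend $\sigma_0$. By the invariant, the strings granted to programs $e\le\kappa+i$ cover at most $\kappa+i+1$ of them. The sequence $T$ and all other granted strings extend $\sigma_{i+1}$, so together they cover at most one more. Hence one of these sequences lies outside $A_r$. ∎

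## 5 Markov beats Kolmogorov on Cantor space

In this section programs print bits. Let $F$ map computable binary sequences to open subsets of $\mathbb B$. It is ***Markov-computable*** if "$Z\in F(x)$" is semidecidable given an index of $x$ and the oracle $Z\in\mathbb B$. It is ***K-computable*** if this relation is semidecidable given the oracles $x$ and $Z$ and any upper bound on an index of $x$. These are the notions of [HR14, Section 5.2].

**Theorem 5.1.** *There is a Markov-computable function $F$ from Cantor space to $\mathcal O(\mathbb B)$ that is not K-computable. Its values are clopen, and "$Z\in F(x)$" is decidable from $Z$ and an index of $x$.*

*Proof.* Let $(\Psi_m)$ enumerate the machines with one numerical input and two oracles. For each $m$ we run a search and define a program whose index $b(m)$ is known in advance.

At stage $s$, the search looks for $n\le s$ and a non-empty string $\tau$, with length and entries at most $s$ and with $\tau(0)=m$, such that:

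1. $\Psi_m$ halts on input $b(m)$ within $s$ steps, reading only $0^n$ from its first oracle and only $\tau$ from its second;
2. for each $e$ with $e+1<|\tau|$, either $|\varphi_e[s]|<\tau(e+1)$ or $|\varphi_e[s]|\ge n+|\tau|$.

The search stops at its first success, at some stage $s$. We then choose a binary string $\rho_m$ of length $n+|\tau|$ that extends $0^n$, contains a $1$, and is not a prefix of any $\varphi_e[s]$ with $e+1<|\tau|$. This is possible because $2^{|\tau|}-1>|\tau|-1$. Program $b(m)$ prints $\rho_m0^\omega$. We also extend $\tau$ to a string $\tau_m$ of length $s+1$ by setting
$$\tau_m(e+1)=|\varphi_e[s]|+1\qquad\text{for }|\tau|\le e+1\le s .$$

Define
$$F(x)=\mathbb B\setminus\bigcup\{[\tau_m]:\text{search }m\text{ succeeds and }\rho_m\sqsubseteq x\}.$$
This set is clopen because $\tau_m(0)=m$. Since each $\rho_m$ contains a $1$, we have $F(0^\omega)=\mathbb B$.

*Membership is decidable from an index.* Given a total $e$ and an oracle $Z$, put $m=Z(0)$ and find $t\ge e$ with $|\varphi_e[t]|\ge Z(e+1)$. If search $m$ has succeeded by stage $t$, test directly whether $\tau_m\sqsubseteq Z$ and $\rho_m\sqsubseteq\varphi_e$. Otherwise answer that $Z\in F(\varphi_e)$.

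To see that this last answer is correct, suppose that the search succeeds at a stage $s>t$ and that $\tau_m\sqsubseteq Z$. Then $e+1\le s$ and $\tau_m(e+1)\le|\varphi_e[s]|$. By the definition of $\tau_m$, this forces $e+1<|\tau|$. By condition 2, the string $\varphi_e[s]$ is then at least as long as $\rho_m$. By the choice of $\rho_m$, we get $\rho_m\not\sqsubseteq\varphi_e$, so $Z\in F(\varphi_e)$.

*$F$ is not K-computable.* Suppose that $\Psi_m$ witnesses K-computability. Define $Z$ by $Z(0)=m$ and
$$Z(e+1)=\begin{cases}0&\text{if $e$ is total,}\\ |\varphi_e|+1&\text{otherwise.}\end{cases}$$
Since $\varphi_0=0^\omega$ and $F(0^\omega)=\mathbb B$, the machine $\Psi_m$ halts on input $b(m)$ with oracles $0^\omega$ and $Z$. It reads only some $0^n$ and some non-empty $\tau\sqsubseteq Z$. These satisfy conditions 1 and 2 at all large stages. So search $m$ succeeds, possibly with another pair $n,\tau$.

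The sequence $y=\rho_m0^\omega$ has index $b(m)$. By condition 1, $\Psi_m$ halts on input $b(m)$ with oracles $y$ and $\tau_m0^\omega$. But $\tau_m0^\omega\notin F(y)$, a contradiction. ∎

For each fixed $Z$, the set $\{x:Z\in F(x)\}$ is clopen. The separation therefore comes entirely from uniformity in $Z$.

## 6 Future work

We close with three problems.

- The Ershov topology has a $\Pi^0_2$ family of semideciders as a basis on $\overline{\mathbb N}$, but not on Cantor space. Which countable computable compact spaces have one?
- Is there a comparable explicit description of the Markov $n$-c.e. sets for $n\ge2$?
- Theorem 3.2 needs a countable basis and a $\Pi^0_2$ set of indices. What are the semidecidable properties of computable functionals of higher type, where both assumptions fail?
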